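# Renormalized second laws in black hole thermodynamics via holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coarse-grained entropy of Shigemura, Shimizu, Sugishita, Takeda and Yoda gives a second law for driven and coupled AdS black holes. After holographic renormalization, the law fails when the driven operator has dimension $\Delta>d/2$. We determine what replaces it. For generic $\Delta>d/2$, no counterterm repairs that entropy. For generic $\Delta>d/2+1$, no function of the energy, the source, the response and finitely many of their time derivatives obeys a second law. For every $\Delta$ there is nevertheless a finite, scheme-independent and monotonic entropy. At second order in the source, we obtain the largest such entropy in closed form and show that it is the apparent horizon area. For $0<|\Delta-d/2|<1$, we also prove an equal-time second law at arbitrary amplitude in Einstein-scalar gravity. In three and four bulk dimensions this needs no symmetry, provided that the light fronts from the boundary stay smooth. Both laws hold for each black hole separately, whatever the double-trace coupling.

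## 1 Introduction

A black hole that is driven from outside should obey a second law, but it is not obvious what its entropy is while the driving lasts. The AdS/CFT correspondence offers a way to decide, since the boundary theory is an ordinary quantum system with a clear notion of work.

Takeda [2] defined the entropy at time $t$ by the Gibbs state that reproduces a few expectation values at that time. Shigemura, Shimizu, Sugishita, Takeda and Yoda [1] extended this to black holes coupled by double-trace interactions. They obtained a first law with heat and work, and the second law
$$\sum_iS^{(i)}(t)\ge\sum_iS^{(i)}(0).\tag{1.1}$$
A fluctuation theorem followed in [3].

Two problems were left open in [1]. The first concerns renormalization. In a second-order computation around the BTZ black hole, (1.1) was found numerically to hold for $0<\Delta<1$ and to fail for $1<\Delta<2$. The authors asked for a renormalization scheme that restores it. The second concerns heat. They asked whether a time-dependent coupling, or strong driving, can lower the entropy of the target black hole and so lead to a black hole engine.

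In this work, we answer both questions and strengthen (1.1). For generic $\Delta$, the answer to the first question is as follows.

| Range | Entropy of [1] | Some equal-time entropy | Monotonic entropy |
|---|---|---|---|
| $d/2-1<\Delta<d/2$ | works | works | exists |
| $d/2<\Delta<d/2+1$ | fails in every scheme | works | exists |
| $\Delta>d/2+1$ | fails in every scheme | impossible | exists |

The negative entries come from explicit protocols. The positive equal-time entries are proved in Einstein-scalar gravity without expanding in the source or the coupling. For the last column we compute, at second order, the largest entropy that depends only on the past and never decreases. In the bulk it is the area of the apparent horizon. Each of these laws holds for each black hole separately, so the answer to the second question is negative in classical gravity.

Several ingredients have a history. The scaling of fast quenches and their derivative counterterms were studied in [4]. Defining a non-equilibrium entropy by the best possible future process goes back to Willems [5] and to Lieb and Yngvason [6]. Breuer and Onat [7] computed recoverable work in viscoelasticity by the Wiener–Hopf method, which we adapt.

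Engelhardt and Wall [8] interpreted the apparent horizon area as a coarse-grained entropy, using future boundary sources to remove infalling matter. Hollands, Wald and Zhang [9] reached the same area from the first law, and [10] connects the two approaches in higher curvature gravity. We add a closed boundary formula that needs no gravity dual, together with its maximality.

Our finite-amplitude result is an inequality of Penrose type. Such inequalities have been argued for from holography [11], and a recent preprint treats AdS$_4$ under the dominant energy condition [12]. Scalars dual to relevant operators violate that condition. For them, Folkestad [13] gave numerical evidence in spherical symmetry by minimizing the mass at fixed area. We allow arbitrary sources, and compare with hairy black branes. We use the affine foliation of Ludvigsen, Vickers and Bergqvist [14,15] and the superpotentials of the positive energy theorems [16].

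Section 2 treats the boundary theory, and section 3 treats the bulk and composite systems. Section 4 works out the model of [1], and section 5 contains a summary and discussions. Appendix A constructs the equilibrium branes, and appendix B evaluates the energy on a light front.

## 2 Entropies of a driven conformal field theory

We consider a $d$-dimensional CFT on flat space or a flat torus, with
$$H(t)=H_*+\int \mathrm d^nx\,w(t,x)O(x),\qquad n:=d-1,\qquad \nu:=\Delta-\frac d2 .\tag{2.1}$$
The initial state is thermal at inverse temperature $\beta$, with $\langle O\rangle=0$. The large $N$ or infinite volume limit is taken first. In this section we work to second order in $w$. Different spatial modes then contribute additively, so we keep one real normalized mode and a protocol $w(t)\in C_c^\infty$.

### 2.1 Work and equal-time entropies

We write $\tilde w(\omega)=\int\mathrm dt\,e^{i\omega t}w(t)$. The renormalized response $\Pi=\langle O\rangle$ is $\tilde\Pi=G(\omega)\tilde w$, and the spectral function is $\varrho=-\operatorname{Im}G$. A change of counterterms adds $\mathcal P(\partial_t)w$ to $\Pi$, where $\mathcal P$ is a real even polynomial.

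The work done up to time $t$ and the entropy production of [1] are
$$\delta m(t)=\int_{-\infty}^t\mathrm dt'\,\dot w\,\Pi,\qquad \delta S(t)=\beta\,[\delta m(t)-w(t)\Pi(t)].\tag{2.2}$$
Once the source is off, $\delta S=\beta E[w]$, where
$$E[w]=\int\frac{\mathrm d\omega}{2\pi}\,\omega\varrho(\omega)\,|\tilde w(\omega)|^2\ge0 .\tag{2.3}$$
This is independent of the scheme. The difficulty therefore lies only at intermediate times.

One may instead coarse-grain with the instantaneous Hamiltonian $H(t)$, as in the warm-up example of [2]. The entropy production is then $\beta[\delta m-\frac12G(0)w^2]$. For $0<\nu<1$, the function $G$ grows more slowly than $\omega^2$, and its dispersion relation subtracted at $\omega=0$ gives
$$\delta m(t)-\frac12G(0)w(t)^2=\int_0^\infty\frac{\mathrm d\omega}{\pi}\frac{\varrho(\omega)}{\omega}\left|\int_{-\infty}^t\mathrm dt'\,e^{i\omega t'}\dot w(t')\right|^2 .\tag{2.4}$$
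The integrand behaves as $\dot w(t)^2\omega^{2\nu-3}$ at large $\omega$. This suggests that an equal-time second law survives precisely up to $\nu=1$. We prove the negative half of this statement next, and the positive half at finite amplitude in section 3.3.

### 2.2 Obstructions to the second law

We use spatially uniform sources, and put the time of observation at $t=0$. The only input is that fast protocols do not feel the temperature. Let $\varphi\in C_c^\infty$ and $\varphi_\tau(t)=\varphi(t/\tau)$. For non-integer $\nu>0$, in the minimal scheme,
$$\tau^{2\nu}\,\Pi[\varphi_\tau](\tau t)\longrightarrow C\,\partial_t^{2\nu}\varphi(t)\qquad(\tau\to0),\qquad C\neq0,\tag{2.5}$$
locally uniformly with all derivatives. Here $\partial_t^{2\nu}$ is the causal operator with symbol $(-i\omega)^{2\nu}$. Its kernel at positive times is $t^{-2\nu-1}/\Gamma(-2\nu)$.

In any two-dimensional CFT on the line, (2.5) follows from Stirling's formula applied to (4.1). For a black brane in any dimension, rescaling the coordinates by $\tau$ turns the horizon radius $r_+$ into $\tau r_+$. In a bounded time, the wave only probes a fixed neighborhood of the boundary. The metric there converges smoothly to pure AdS, which gives (2.5).

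#### Counterterms do not help

**Result 1.** *Let $\nu>0$ and $\nu\notin\mathbb Z$. In every scheme, there is a protocol for which $\delta S$ in (2.2) is negative.*

Let $p=\max(2\nu,\deg\mathcal P)>0$. Since $\mathcal P$ is even, its degree differs from $2\nu$. Hence (2.5) holds in the new scheme with $p$ in place of $2\nu$ and some $C'\ne0$. The functional $\partial_t^p\varphi(0)$ is not a multiple of $\varphi(0)$, so we can choose $\varphi$ with $\varphi(0)=0$ and $C'\partial_t^p\varphi(0)=1$.

Take $w=w_1+\eta\varphi_\tau$, where $w_1=1$ near $t=0$. For small $\tau$, the terms in (2.2) that involve $\varphi_\tau$ behave as follows.

- The term $\int\dot w_1\Pi[\varphi_\tau]$ vanishes by causality.
- The term $\int\dot\varphi_\tau\Pi[w_1]$ is $O(\tau)$, after an integration by parts.
- The term $\int\dot\varphi_\tau\Pi[\varphi_\tau]$ is $O(\tau^{-p})$.
- The term $w(0)\Pi[\varphi_\tau](0)$ is $\tau^{-p}(1+o(1))$.

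Therefore
$$\beta^{-1}\delta S(0)=-\tau^{-p}\left[\eta+O(\eta^2)+o(1)\right].\tag{2.6}$$
This is negative if we first fix a small $\eta>0$ and then take $\tau$ small. The overall amplitude of $w$ can still be taken as small as we like.

#### No equal-time entropy exists beyond $\Delta=d/2+1$

We now allow a much wider class of entropies. Let $m$ be the renormalized energy density, and let $\mathbf y$ collect $w$, $\Pi$ and their first $I$ time derivatives, for any finite $I$. We call $\mathcal S(m,\mathbf y)$ a *local entropy* if it is $C^2$ and equals the equilibrium entropy density at $\mathbf y=0$. Derivatives of $m$ need not be listed, since $\dot m=\dot w\Pi$.

**Result 2.** *Let $\nu>1$ and $2\nu\notin\mathbb Z$. Every local entropy falls below its initial value for some protocol of arbitrarily small amplitude.*

We show that $\delta m$ is unbounded below at fixed $\mathbf y$. Take $\varphi$ supported in $(-1,0)$. For $0\le i\le I$, let $\ell_i^\tau(\varphi)$ be the $i$-th derivative at $t=0$ of the left-hand side of (2.5). Let $\ell^\tau_{-1}(\varphi)$ be its integral over $t<0$. Then
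$$\ell_i^\tau(\varphi)\longrightarrow\frac{C}{\Gamma(-2\nu-i)}\int\mathrm dt\,\varphi(t)\,|t|^{-2\nu-1-i},\qquad -1\le i\le I.\tag{2.7}$$
The coefficients are nonzero because $2\nu\notin\mathbb Z$, so the limits are linearly independent. For each small $\tau$ we can thus choose $\varphi$, from a bounded subset of a fixed finite-dimensional space, such that $\ell^\tau_{-1}=1$ and $\ell_0^\tau=\dots=\ell_I^\tau=0$.

Take $w=w_1+\eta\tau\varphi_\tau$, where now $w_1=t$ near $t=0$. The data $\mathbf y$ at $t=0$ are exactly those of $w_1$. The two cross terms in $\delta m$ are $\eta\tau^{2-2\nu}$ and $O(\tau^2)$, and the term quadratic in $\varphi$ is $O(\eta^2\tau^{2-2\nu})$. Hence
$$\delta m[w]=\delta m[w_1]+\tau^{2-2\nu}\left[\eta+O(\eta^2)\right]+O(\tau^2).\tag{2.8}$$
For a small negative $\eta$, this tends to $-\infty$ as $\tau\to0$.

Now drive the system with $\epsilon w$. By (2.7), the first-order value of $\mathbf y$ can be prescribed freely. So the second law fails at order $\epsilon$ unless $\partial_{\mathbf y}\mathcal S=0$ in equilibrium. If that derivative vanishes, then
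$$\delta\mathcal S=\epsilon^2\left[\beta\,\delta m+Q(\mathbf y)\right]+o(\epsilon^2)$$
for some quadratic form $Q$, and (2.8) makes this negative. A change of scheme only redefines $m$ and $\mathbf y$ locally, so it does not affect the conclusion.

### 2.3 The largest monotonic entropy

Result 2 shows that a general entropy must remember the protocol. We call $\Sigma_t[w]$ a *monotonic entropy production* if it has three properties:

1. It depends only on $w$ up to time $t$.
2. It never decreases with $t$.
3. It vanishes before the protocol starts, and tends to $\beta E[w]$ as $t\to\infty$.

Suppose that $w'$ agrees with $w$ up to time $t$. Then $\Sigma_t[w]=\Sigma_t[w']\le\beta E[w']$, and so
$$\Sigma_t[w]\le\Sigma^*_t[w]:=\beta\inf\{E[w']:\ w'\in C_c^\infty,\ w'=w\text{ on }(-\infty,t]\}.\tag{2.9}$$
The right-hand side involves only completed processes, so no counterterm enters it.

To compute it, we assume that $\omega\varrho$ is polynomially bounded and that $\ln(\omega\varrho)/(1+\omega^2)$ is integrable. Both conditions hold in sections 3.2 and 4.1. For $\operatorname{Im}\omega>0$, define
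$$\mathcal K(\omega)=\exp\left[\frac1{2\pi i}\int\mathrm d\omega'\,\frac{1+\omega\omega'}{\omega'-\omega}\,\frac{\ln(\omega'\varrho(\omega'))}{1+\omega'^2}\right].\tag{2.10}$$
This is the outer function with $|\mathcal K|^2=\omega\varrho$ on the real axis. It is determined by these two properties up to a constant phase [17]. We introduce the real function
$$j(t)=\int\frac{\mathrm d\omega}{2\pi}\,e^{-i\omega t}\,\mathcal K(\omega)\tilde w(\omega).\tag{2.11}$$

**Result 3.** *For every $\Delta$, the largest monotonic entropy production is*
$$\Sigma_t^*[w]=\beta\int_{-\infty}^t\mathrm dt'\,j(t')^2 .\tag{2.12}$$
*It is finite and independent of the scheme, and it obeys $\dot\Sigma^*_t=\beta j(t)^2\ge0$.*

We set $t=0$, and let $H^2$ be the space of Fourier transforms of $L^2(0,\infty)$. For a large enough integer $M$, the function $\mathcal K_M=\mathcal K/(1-i\omega)^M$ is bounded and outer. If $u\in C_c^\infty$ is supported in $[0,\infty)$, then
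$$\mathcal K\tilde u=\mathcal K_M\,(1-i\omega)^M\tilde u\in H^2 .$$
Thus changing the future of the protocol does not change $j$ at negative times. Since $E=\int j^2$ by Plancherel's theorem, $\Sigma_0^*$ is at least the right-hand side of (2.12).

For the converse, note that the functions $(1+\partial_t)^Mu$ with $u\in C_c^\infty(0,\infty)$ are dense in $L^2(0,\infty)$. Indeed, a function orthogonal to all of them is a polynomial times $e^t$, and must vanish. By the Beurling–Lax theorem, a bounded outer function maps $H^2$ onto a dense subspace of $H^2$ [17]. Hence the functions $\mathcal K\tilde u$ are dense in $H^2$.

We can therefore choose $u$ so that $j[w+u]$ is arbitrarily small in $L^2(0,\infty)$. This proves (2.12). That expression has properties 1–3, so it is the largest functional that has them.

The work now splits as $\delta m=\beta^{-1}\Sigma_t^*+\mathcal F_t$, where $\mathcal F_t$ is the most work that can be recovered while switching the source off. All the scheme dependence sits in $\mathcal F_t$.

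## 3 Black hole thermodynamics via AdS/CFT

We set the AdS radius to one, and take each bulk theory to be
$$\mathcal I=\frac1{2\kappa}\int\mathrm d^{d+1}X\sqrt{-g}\left[R-(\partial\Phi)^2+U(\Phi)\right],\qquad U=nd+\Delta(d-\Delta)\Phi^2+\cdots,\tag{3.1}$$
with $\kappa=8\pi G_N$. The boundary is $\mathbb R\times\mathbb T^n$ with a flat metric. For $t\le0$ the solution is a static homogeneous black brane.

### 3.1 Light fronts and the apparent horizon

Let $N_t$ be the ingoing light front emitted from the boundary slice at time $t$. We extend $t$ into the bulk so that it labels these fronts. Then $k=\nabla t=\partial_\lambda$ is an affine generator that points toward the boundary.

We label the generators by their boundary endpoints $x$. The area element of a cut is written as $r^n\mathrm d^nx$, so that $\theta_k=nr_\lambda/r$, where subscripts $\lambda$ denote derivatives. The other null normal $l$ of a cut is normalized by $k\cdot l=1$. We make the following regularity assumption.

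**(H)** Each $N_t$ is free of caustics from the boundary down to a cut $\mathcal H_t$ with $\theta_l=0$. This cut depends smoothly on $t$, lies on the initial horizon for $t\le0$, and is strictly stable.

Strict stability means that the elliptic operator $LB:=\delta_{Bk}\theta_l$ satisfies $L\psi>0$ for some function $\psi>0$ [18]. Assumption (H) is the usual working assumption of characteristic evolution in holography [19], and it holds in perturbation theory. For translation-invariant solutions there are no caustics at $r>0$, and stability follows from (3.3) if $U>0$.

We put $\lambda=0$ on $\mathcal H_t$. On the cuts of constant $\lambda$, the focusing and cross-focusing equations (see, e.g., [15]) read
$$n\,r_{\lambda\lambda}=-r\left(\Phi_\lambda^2+|\sigma_k|^2\right),\tag{3.2}$$
$$2(r^n\theta_l)_\lambda=r^n\left(U-|D\Phi|^2-2|\zeta|^2+2D\cdot\zeta+\mathcal R\right).\tag{3.3}$$
Here $\sigma_k$ is the shear, $\zeta$ is the normal connection, and $D$ and $\mathcal R$ are the derivative and scalar curvature of the cut. Since $r_\lambda\to1$ at the boundary, (3.2) gives $r_\lambda\ge1$, and so $\theta_k>0$.

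We recall the area law in this setting. The cut $\mathcal H_t$ moves along $l+Bk$ for some function $B$. Preserving $\theta_l=0$ requires
$$LB=|\sigma_l|^2+(l\cdot\partial\Phi)^2\ge0 .\tag{3.4}$$
A negative minimum of $B/\psi$ would contradict this, so $B\ge0$. The area $A(t)$ of $\mathcal H_t$ therefore obeys
$$\dot A=\oint B\,\theta_k\ge0 .\tag{3.5}$$

### 3.2 The largest entropy is the apparent horizon area

**Result 4.** *Let $\nu>-1$ and $\nu\ne0$, and let the initial brane be hairless and linearly stable. For arbitrary $w(t,x)$, at second order,*
$$\Sigma^*_t=\frac{A(t)-A(0)}{4G_N}.\tag{3.6}$$

On the unperturbed brane, $L=-D^2+nd/2$, $\theta_k=n/r_+$ and $\beta=4\pi/(dr_+)$. The shear term in (3.4) is of fourth order. Integrating (3.4) over the horizon and using (3.5), we recover the physical process law of [9],
$$\frac{\dot A}{4G_N}=\frac{\beta r_+^n}{\kappa}\int\mathrm d^nx\,(\partial_t\Phi|_{r_+})^2 .\tag{3.7}$$
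It remains to identify $\partial_t\Phi|_{r_+}$ with $j$, mode by mode.

Let $\xi$ be the tortoise distance from the boundary. A mode of $\Psi=r^{n/2}\Phi$ obeys
$$-\partial_\xi^2\Psi+\left[\frac{\nu^2-1/4}{\xi^2}+V_1(\xi)\right]\Psi=\omega^2\Psi .\tag{3.8}$$
The function $V_1$ is bounded and integrable, and the full potential decays exponentially at large $\xi$. Consider the ingoing solution, $\Psi\sim r_+^{n/2}e^{i\omega\xi}$ at the horizon. Its expansion at the boundary is
$$\Psi=\mathcal J(\omega)\,\xi^{1/2-\nu}+\dots+c(\omega)\,\xi^{1/2+\nu}+\cdots .$$
The dictionary of [1] gives $G=-2\nu c/(\kappa\mathcal J)$, up to contact terms. As a function of the label of the light front, the horizon value of $\Phi$ has Fourier transform $-\tilde w/\mathcal J$. Conservation of the Wronskian gives $2\nu\operatorname{Im}(\bar{\mathcal J}c)=\omega r_+^n$, and hence
$$\omega\varrho=\frac{r_+^n}{\kappa}\,\frac{\omega^2}{|\mathcal J|^2}.\tag{3.9}$$

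The coefficient $\mathcal J$ is the Jost function of (3.8). It is analytic for $\operatorname{Im}\omega\ge0$, and linear stability means that it has no zero there. At large $|\omega|$, we solve (3.8) by Volterra iteration around its Bessel solution for $V_1=0$, as in potential scattering [20]. Because $V_1$ is bounded and integrable, the relative correction is $O(1/|\omega|)$. Thus
$$\mathcal J\sim\text{const}\cdot(-i\omega)^{1/2-\nu}$$
uniformly in the closed upper half plane.

It follows that $\mathcal J/(1-i\omega)^{1/2-\nu}$ is bounded there and has a bounded inverse. So $\omega/\mathcal J$ is outer. By (3.9) and uniqueness, $\mathcal K$ equals $(r_+^n/\kappa)^{1/2}\omega/\mathcal J$ up to a constant phase. This gives $j^2=r_+^n(\partial_t\Phi|_{r_+})^2/\kappa$, and (3.6) follows from (2.12) and (3.7).

No surface was chosen in the definition of $\Sigma^*$. The apparent horizon, and its slicing by light fronts, both come out of the optimization on the boundary.

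### 3.3 The equal-time second law at finite amplitude

We now leave perturbation theory. Let $\Delta_\pm=d/2\pm|\nu|$ with $0<\Delta_-<d/2$. We assume that $U>0$, that $U'/U$ is bounded, and that there is a global superpotential $W>0$:
$$U=W^2(nd-b^2),\qquad b:=\frac{nW'}{W}=\Delta_-\Phi+O(|\Phi|^{1+\epsilon}),\qquad W(0)=1,\tag{3.10}$$
for some $\epsilon>0$. Section 4.2 verifies this for the model of [1].

Define $\alpha(t,x)=\lim r^{\Delta_-}\Phi$. Let $M(t)$ be the Brown–York energy with the counterterm $-(n/\kappa)\int\sqrt{-\gamma}\,W$. For $|\nu|<1$ no other counterterm is needed [21]. These quantities have two readings [22].

- If $\Delta=\Delta_+$, then $\alpha=-w$, and $M$ is the expectation value of the instantaneous Hamiltonian.
- If $\Delta=\Delta_-$, then $\alpha$ is proportional to $\langle O\rangle$, and $M$ is $\langle H_*\rangle$ up to the integral of a function of $\alpha$.

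#### Coarse-graining with hairy branes

Let $\frac n{2\kappa}\mathcal E(r_0,\alpha)$ be the least energy density among static, homogeneous and isotropic branes with horizon radius $r_0$ and boundary value $\alpha$. Appendix A shows that such a brane always exists, and that $\mathcal E\ge r_0^d$ with equality for $\alpha=0$. We define the entropy by the best local equilibrium state compatible with $M$ and $\alpha$:
$$S(t):=\frac1{4G_N}\sup_{\rho(x)}\left\{\int\mathrm d^nx\,\rho^n\ :\ \frac n{2\kappa}\int\mathrm d^nx\,\mathcal E(\rho(x),\alpha(t,x))\le M(t)\right\}.\tag{3.11}$$

This is finite, since by Hölder's inequality it is at most the entropy of the hairless brane of mass $M$. A finite counterterm depending on $\alpha$ shifts both sides of the constraint equally, so $S$ does not depend on it. For uniform $\alpha$, $S$ is the entropy of the dominant static brane with the same $M$ and $\alpha$, with the Maxwell construction at a first-order transition.

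We assume that the initial brane is such a dominant one, so that $S(0)=A(0)/4G_N$. Hölder's inequality shows that every hairless brane qualifies.

**Result 5.** *Assume (H) and the conditions on $U$ above. Let $d=2$ or $3$, or let the solution be translation invariant in any $d$. If $0<|\nu|<1$, then for arbitrary $\alpha(t,x)$,*
$$M(t)\ge\frac n{2\kappa}\int\mathrm d^nx\,\mathcal E\big(r|_{\mathcal H_t},\alpha(t,x)\big),\tag{3.12}$$
*and consequently*
$$S(t)\ge\frac{A(t)}{4G_N}\ge S(0).\tag{3.13}$$
*If $\nu\ge1$, the same holds at every time around which the source vanishes.*

The bound (3.12) is sharp, since it is saturated by the branes that define $\mathcal E$. We derive it in three steps.

#### Reduction to single generators

We integrate (3.3) over a cut. The divergence drops out. The integral of $\mathcal R$ vanishes too, because the cut is a circle, a two-torus, or flat. Using $\theta_l=0$ at $\lambda=0$, we obtain
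$$\int\mathrm d^nx\,2r^n\theta_l\le\int\mathrm d^nx\,P,\qquad P(\lambda,x):=\int_0^\lambda\mathrm d\lambda'\,r^nU>0.\tag{3.14}$$
The function $P$ involves only one generator at a time.

#### A monotonic quantity on each generator

Since $r_\lambda>0$, we can use $s=\ln r$ as a coordinate on the generator, starting from $s_0$ on $\mathcal H_t$. Define
$$q:=\frac{r_\lambda P}{nW^2},\qquad\mu:=r^d-q,\qquad\varsigma:=\frac{r|\sigma_k|}{r_\lambda}.\tag{3.15}$$
Equation (3.2) becomes $n\,\partial_s\ln r_\lambda=-\Phi_s^2-\varsigma^2$, while $P_s=r^dU/r_\lambda$. Therefore
$$q(s)=\frac1{nW(\Phi(s))^2}\int_{s_0}^s\mathrm d\tilde s\,e^{d\tilde s}\,U(\Phi(\tilde s))\exp\left[-\frac1n\int_{\tilde s}^s(\Phi_s^2+\varsigma^2)\right].\tag{3.16}$$
Differentiating and using (3.10), we find
$$nq_s=r^d(nd-b^2)-q\left(\Phi_s^2+2b\Phi_s+\varsigma^2\right).$$
In terms of $\mu$, this is
$$n\mu_s=b^2\mu+q\left[(\Phi_s+b)^2+\varsigma^2\right],\qquad\mu(s_0)=e^{ds_0}.\tag{3.17}$$
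As $q\ge0$, the function $\mu$ is positive and non-decreasing.

By (3.16), dropping $\varsigma$ can only increase $q$, and so lower $\mu$. Appendix A shows that, for $\varsigma=0$, the minimum of $\mu(\infty)$ over all profiles $\Phi(s)$ with given $s_0$ and $\alpha$ is $\mathcal E$. On each generator we thus have
$$\mu(\infty)\ge\mathcal E(e^{s_0},\alpha).\tag{3.18}$$

#### The limit at the boundary

Appendix B shows that
$$M(t)=\frac n{2\kappa}\lim_{\lambda\to\infty}\int\mathrm d^nx\left[\frac{r^dW^2}{r_\lambda}-\frac2nr^n\theta_l\right].\tag{3.19}$$
This is the only step that needs $|\nu|<1$ or a vanishing source. By (3.14), the integral is at least $\int\mathrm d^nx\,W^2\mu/r_\lambda$. Since $W^2/r_\lambda\to1$, Fatou's lemma and (3.18) give (3.12).

Inequality (3.12) says that $\rho=r|_{\mathcal H_t}$ is allowed in (3.11). This gives the first inequality in (3.13), and (3.5) gives the second.

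For $\Delta<d/2$, this also establishes the second law of [1] at finite amplitude. When static branes dominate the Gibbs ensemble, the entropy that respects $H_*$, or $H_*$ and $\int O$, is the concave envelope of their entropies. It is therefore at least $S(t)$.

### 3.4 Heat and work in composite systems

We now couple a target and a bath by $v(t,x)O^{(s)}O^{(b)}$. At large $N$, the two spacetimes interact only through boundary conditions [1]. These say that each theory feels an effective source,
$$w^{(s)}_{\rm eff}=w+v\Pi^{(b)},\qquad w^{(b)}_{\rm eff}=v\Pi^{(s)},\tag{3.20}$$
and similarly for any number of theories.

Results 3–5 assume nothing about where the source comes from. They therefore apply to each spacetime of any solution of the coupled problem, for any $v(t,x)$. In the classical limit, (1.1) is strengthened to
$$\dot A^{(i)}(t)\ge0,\qquad S^{(i)}(t)\ge\frac{A^{(i)}(t)}{4G_N^{(i)}}\ge S^{(i)}(0)\qquad\text{for every }i,\tag{3.21}$$
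where the second statement holds under the hypotheses of Result 5.

If every theory can be given its own source, any continuation of the effective sources can be realized by subtracting $v\Pi$. The sum of the expressions (2.12) is then the largest monotonic entropy of the composite system.

In [1], the second law with heat reads $\delta S^{(s)}\ge\int B\,\delta Q=-\delta S^{(b)}$, where $B$ is the inverse temperature of the bath. Equation (3.21) inserts a zero between the two sides:
$$\delta S^{(s)}\ge0\ge\int_0^t\mathrm dt'\,B\,\delta Q .\tag{3.22}$$
Such a splitting was noticed in [1] at second order for constant $v$, conditional on the second law for a single system. We see that neither a varying $v$ nor strong driving can avoid it.

In particular, start from hairless branes and consider a time at which all $\alpha^{(i)}$ have returned to zero. Then (3.12), (3.5) and Hölder's inequality give $M^{(i)}(t)\ge M^{(i)}(0)$ for every $i$. No work can be extracted, even from black holes at different temperatures.

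## 4 Einstein-scalar example

We return to the model of [1], with $d=2$ and $U=2+\Delta(2-\Delta)\Phi^2$. We set its normalization constant to one, and use a uniform source.

### 4.1 Second order

Let $r_+=2\pi/\beta$ and $y=-i\omega/2r_+$. The response computed in [1] can be written as
$$G(\omega)=\frac{2\,\Gamma(2-\Delta)}{\kappa\,\Gamma(\Delta-1)}\,r_+^{2\Delta-2}\,\frac{\Gamma(\frac\Delta2+y)^2}{\Gamma(1-\frac\Delta2+y)^2}.\tag{4.1}$$
The reflection formula gives
$$\varrho(\omega)=\frac{r_+^{2\Delta-2}}{\pi\kappa\,\Gamma(\Delta-1)^2}\left|\Gamma\left(\tfrac\Delta2+y\right)\right|^4\sinh\frac{\pi\omega}{r_+}.\tag{4.2}$$
For real $\omega$, we have $|\Gamma(y)\Gamma(y+\frac12)|^2=4\pi^2r_+/[\omega\sinh(\pi\omega/r_+)]$. Hence $\omega\varrho=|\mathcal K|^2$ with
$$\mathcal K(\omega)=\frac{2\sqrt\pi\,r_+^{\Delta-1/2}}{\sqrt\kappa\,|\Gamma(\Delta-1)|}\,\frac{\Gamma(\frac\Delta2+y)^2}{\Gamma(y)\,\Gamma(y+\frac12)}.\tag{4.3}$$

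This function has no zero or pole for $\operatorname{Re}y\ge0$, except for a simple zero at $y=0$. It behaves as $y^{\Delta-1/2}$ at infinity. It is therefore the outer factor.

Equations (2.11), (2.12) and (4.3) give a finite entropy that increases for every protocol. This includes the range $1<\Delta<2$, where [1] found a violation. The thermal two-point function on the line is fixed by symmetry, so the same formula holds, up to normalization, for every scalar primary of every two-dimensional CFT.

### 4.2 Finite amplitude

To apply Result 5, we must construct $W$ for the quadratic potential. We do this in any dimension. Write
$$U=nd(1+X),\qquad X=\frac{\Delta_+\Delta_-\Phi^2}{nd},\qquad\gamma:=\frac{nU'}{2U}=\frac{\Delta_+\Delta_-\Phi}{d(1+X)}.$$
Clearly $U>0$, and $U'/U$ is bounded. Condition (3.10) amounts to $bb'=(d-b^2/n)(b-\gamma)$. We thus need an orbit of the flow
$$\Phi_s=-b,\qquad b_s=-(d-b^2/n)(b-\gamma)\tag{4.4}$$
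that runs from $\Phi=\infty$ to the origin.

The region $\Phi>0$, $0<b<2\gamma$ is forward invariant. On its lower edge $b_s=d\gamma>0$. On its upper edge,
$$(b-2\gamma)_s=-\gamma\left(d-\frac{4\gamma^2}n-4\gamma'\right)=-\gamma\left(d-\frac{4\Delta_+\Delta_-}{d(1+X)^2}\right)<0,\tag{4.5}$$
since $4\Delta_+\Delta_-<d^2$. Inside the region, $b^2<nd/4$.

Every orbit in the region tends to the origin, which is a node with eigendirections $b=\Delta_\pm\Phi$. As $2\gamma'(0)<\Delta_+$, it arrives along $b=\Delta_-\Phi$. Now start orbits at larger and larger $\Phi$, and take a limit point of their crossings with $\Phi=1$. The orbit through this point stays in the region for all $s$, and so covers all $\Phi>0$. We extend $b$ as an odd function and set $W=\exp(\frac1n\int_0^\Phi b)$.

Results 5 and (3.21) therefore hold in the model of [1] over its whole range $0<\Delta<2$, $\Delta\ne1$. They hold for sources and couplings of any size and spatial profile, as long as (H) is satisfied.

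## 5 Summary and discussions

We have determined which second laws survive renormalization. The entropy of [1] cannot be repaired by counterterms for generic $\Delta>d/2$. An equal-time law holds up to $\Delta=d/2+1$, at arbitrary amplitude, if we coarse-grain with the instantaneous Hamiltonian. Beyond that value the entropy must have memory. The largest monotonic entropy is given by (2.12), and it equals the apparent horizon area.

Results 1–3 use no gravity. Results 4 and 5 use the Einstein-scalar equations, and so rely on the null energy condition, but not on the dominant one.

Some limits remain. Result 1 omits integer $\nu$, and Result 2 omits integer $2\nu$, although Result 3 covers these values. Result 5 assumes that light fronts have no caustics, and it needs translation invariance for $d\ge4$. We have proved the maximality of the apparent horizon area only at second order. At finite amplitude, Result 5 and (3.5) give one half of it: every completion of the protocol that obeys (H) ends with entropy at least $A(t)/4G_N$. Whether this bound can always be approached is open.

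Finally, our obstruction to a black hole engine is classical. Hawking radiation carries heat between the spacetimes at order $G_N^0$, and an engine with scalar double-trace couplings has to use effects of that order.

## A The branes of least mass

A *profile* is a function $\Phi\in H^1_{\rm loc}(s_0,\infty)$ with $e^{\Delta_-s}\Phi\to\alpha$. We define $q$ by (3.16) with $\varsigma=0$, and set $\mu=e^{ds}-q$. Including its prefactor, the integrand of (3.16) is
$$e^{d\tilde s}\left(d-\frac{b^2}n\right)\exp\left[-\frac1n\int_{\tilde s}^s(\Phi_s^2+2b\Phi_s)\right].\tag{A.1}$$
Since $b^2<nd$, this is at most $d\,e^{ds}$, and it tends to zero when $\int_{\tilde s}^s\Phi_s^2\to\infty$. Equation (3.17) holds for every profile.

Let $\mathcal E$ be the infimum of $\mu(\infty)$ over all profiles with $s_0\ge\ln r_0$. By (3.17), $\mathcal E\ge r_0^d$, and $\Phi=0$ gives equality for $\alpha=0$. The infimum is finite, as one sees by taking a solution of $\Phi_s=-b$ at large $s$, translated so as to have the given $\alpha$. We show that it is attained by a regular static brane with horizon radius $r_0$.

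#### Compactness

Take a minimizing sequence with $\mu\le C$, and define $s_1$ by $e^{ds_1}=2C$. For $s\ge s_1$ we have $q\ge e^{ds}/2$. With $\chi=\Phi_s+b$, (3.17) gives
$$\int_{s_1}^\infty\mathrm ds\,e^{ds}\chi^2\le2nC .\tag{A.2}$$
By the Cauchy–Schwarz inequality, $\int_s^\infty e^{\Delta_-\tilde s}|\chi|=O(e^{-|\nu|s})$. Moreover,
$$\partial_s(e^{\Delta_-s}\Phi)=e^{\Delta_-s}\left[\chi+O(|\Phi|^{1+\epsilon})\right].$$
Integrating inward from infinity, we find
$$e^{\Delta_-s}\Phi-\alpha=O\left(e^{-|\nu|s}+e^{-\epsilon\Delta_-s}\right)$$
at large $s$, uniformly along the sequence. Any limit therefore has the same $\alpha$.

The functions $\int_s^{s_1}\Phi_s^2$, set to $+\infty$ for $s\le s_0$, are monotonic in $s$. Along a subsequence they converge pointwise in $[0,\infty]$. Let $s_*\ge\ln r_0$ be the infimum of the points where the limit is finite. A further subsequence converges on $(s_*,\infty)$, locally uniformly and weakly in $H^1_{\rm loc}$.

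The integrand (A.1) tends to zero for $\tilde s<s_*$. For $\tilde s>s_*$ it is upper semicontinuous, because $\int\Phi_s^2$ is lower semicontinuous and $\int b\Phi_s$ depends only on the endpoint values. By Fatou's lemma, the limiting profile on $(s_*,\infty)$ has $\mu(s)\le\mathcal E$ for all $s\ge s_1$. It is a minimizer.

#### The minimizer is a static brane

Put
$$h(s)=\frac1n\int_s^\infty\Phi_s^2,\qquad P(s)=\int_{s_*}^s\mathrm d\tilde s\,e^{d\tilde s-h}U,$$
so that $q=e^hP/nW^2$. Consider a variation $\eta$ that is constant near $s_*$ and vanishes at large $s$. It changes $\mu(\infty)$ by $-1/n$ times the change of $P$ at large $s$. Stationarity gives
$$\int\mathrm ds\left(e^{ds-h}U'\eta-\frac2nP\,\Phi_s\eta_s\right)=0,$$
that is,
$$P\,\Phi_s=-\frac n2\int_{s_*}^s\mathrm d\tilde s\,e^{d\tilde s-h}U' .\tag{A.3}$$
Thus $|\Phi_s|\le\frac n2\sup|U'/U|$. Iterating (A.3) shows that $\Phi$ is smooth up to $s_*$.

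If $s_*>\ln r_0$, we could extend $\Phi$ by a constant down to $\ln r_0$. By (3.16) this would strictly lower $\mu(\infty)$. Hence $s_*=\ln r_0$.

The definitions of $h$ and $P$, together with (A.3), are the Einstein-scalar equations for
$$\mathrm ds^2=-fe^{-2h}\mathrm dt^2+\frac{\mathrm dr^2}f+r^2\mathrm dx^2,\qquad f=\frac{r^{2-d}e^hP}{n}.\tag{A.4}$$
The function $f$ has a simple zero at $r_0$, so this is a regular black brane. Conversely, every static, homogeneous and isotropic brane defines a profile. For such a brane (3.14) is an equality, and its energy density is $\frac n{2\kappa}\mu(\infty)$. This identifies the two definitions of $\mathcal E$.

## B The energy on a light front

We use Fefferman–Graham coordinates, $\mathrm ds^2=z^{-2}(\mathrm dz^2+g_{\mu\nu}\mathrm dx^\mu \mathrm dx^\nu)$. Put $a=2\Delta_-$ if $|\nu|<1$, and $a=2\Delta_+$ if $\nu\ge1$ and the source vanishes. In both cases $a>d-2$.

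We assume the standard near-boundary expansions [21], which may be differentiated term by term. Terms with boundary derivatives of $\alpha$ enter the metric at order $z^{a+2}=o(z^d)$. Hence
$$\Phi^2=O(z^a),\qquad g_{\mu\nu}=e^{2\phi}\eta_{\mu\nu}+O(z^d),\qquad\phi=O(z^a).\tag{B.1}$$
Let $K_S$ be the spatial trace of the extrinsic curvature of a surface of constant $z$. The Brown–York energy density is
$$\varepsilon=\frac1\kappa\lim_{z\to0}z^{-d}(nW-K_S).\tag{B.2}$$

For $d=3$ set $c=1$, and for $d=2$ take any $0<c<\min(a,1)$. Along a generator, $\mathrm dz/\mathrm d\lambda=-z^2[1+O(z^a)+O(z^d)]$. The cut of constant $\lambda$ is therefore a graph, on which $z=Z(x)=\lambda^{-1}+O(\lambda^{-1-c})$. The $x$-derivatives of $Z$, and of the time coordinate of the graph, are $O(\lambda^{-1-c})$.

The mean curvature vector of this graph has radial component $K_S+z\,\partial_x^2Z+O(z^{2+2c})$ and time component $O(z^{1+c})$. Its squared norm is $2\theta_k\theta_l$. Since $2+2c>d$, we obtain
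$$2\theta_k\theta_l=K_S^2+2nz\,\partial_x^2Z+o(z^d).\tag{B.3}$$
Using $rz\to1$, $r_\lambda\to1$ and (B.2), we find
$$\frac{r^d}{r_\lambda}\left(n^2W^2-2\theta_k\theta_l\right)=2n\kappa\,\varepsilon-2n\lambda^{d-1}\partial_x^2Z+o(1).\tag{B.4}$$

For $d\le3$, the second term is bounded and integrates to zero. The Jacobian between the generator labels and the coordinates $x$ tends to one. Integrating (B.4) and substituting $\theta_k=nr_\lambda/r$ gives (3.19).

For a translation-invariant solution in any dimension, $Z$ is constant. The time component of the mean curvature is then $O(z^{1+a})+O(z^{1+d})$, and its square is $o(z^d)$. So (B.4), and with it (3.19), holds in that case too.
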